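\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand*{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sp}{\Sigma_2^{\mathrm p}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The covering radius for multidimensional shifts]{Characterization and complexity of the covering radius for multidimensional shifts}
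\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering radius of a primitive sofic shift on $\Z$ is rational. We determine which numbers occur on the lattices $\Z^d$, with the finite extension property in place of primitivity. They are exactly the numbers in $[0,1]$ whose lower bounds can be certified, to precision $1/N$, by an $\exists\forall$ computation of length polynomial in $N$. The least dimension in which a number occurs is proportional to the degree of this polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The covering radius $R(X)$ of a shift space $X\subseteq\Sigma^{\Z^d}$ is the fraction of symbols that must be changed, in the worst case, to turn a large array into one that is admissible for $X$. Elimelech, Meyerovitch and Schwartz \cite{EMS} introduced it for $d=1$, where it governs the performance of a scheme for combining error correction with constrained coding.

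Meyerovitch and Young \cite{MY} proved that the covering radius of a primitive sofic shift on $\Z$ is rational, and that it can be computed exactly. An earlier result of the same kind, for the edit distance between regular languages, is due to Benedikt, Puppis and Riveros \cite{BPR}. Both proofs reduce the problem to a finite automaton, which is not possible for arrays. Which numbers are covering radii when $d$ is arbitrary? What remains of the algorithm?

We answer these questions for factors of shifts of finite type (SFTs) with the \emph{finite extension property} of Brice\~no, McGoff and Pavlov \cite{BMP}. For $d=1$ these factors are precisely the primitive sofic shifts. In every dimension they include the SFTs with a \emph{safe symbol}, a symbol that can be written anywhere without violating the constraint.

The answer involves the second level of the polynomial hierarchy. Informally, $x$ is \emph{$\Sp$-approximable} if there is a statement ``there exists $y$ such that for all $z$, $\cD(N,a,y,z)$ holds'', with $\cD$ decidable in time polynomial in $N$, that is true when $a/N\le x-1/N$ and false when $a/N>x$. The degree of the polynomial is the \emph{exponent}. See Definition~\ref{def:approx}.

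\begin{thm}\label{thm:main}
For $x\in[0,1]$ the following are equivalent:
\begin{enumerate}
\item For some $d$, $x$ is the covering radius of a factor of a $\Z^d$-SFT with the finite extension property.
\item For some $d$, $x$ is the covering radius of a $\Z^d$-SFT with a safe symbol.
\item $x$ is $\Sp$-approximable.
\end{enumerate}
\end{thm}

The dimension plays the role of a computational resource.

\begin{thm}\label{thm:dim}
There is an absolute constant $\kappa\in\N$ with the following property. If $x$ is $\Sp$-approximable, $c(x)$ is its least exponent, and $d(x)$ is the least $d$ for which (2) holds, then
\[
\tfrac13\,c(x)\le d(x)\le \kappa\, c(x).
\]
\end{thm}

In particular, every number in $[0,1]$ whose digits can be computed in polynomial time is a covering radius in dimension at most $\kappa$. This includes all algebraic numbers in $[0,1]$, as well as $1/e$ and $\pi-3$. Exact computation fails already in the plane.

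\begin{thm}\label{thm:undec}
No algorithm decides, given a $\Z^2$-SFT $X$ with a safe symbol, whether $R(X)=\frac12$.
\end{thm}

The model for Theorem~\ref{thm:main} is the theorem of Hochman and Meyerovitch \cite{HM} that the entropies of multidimensional SFTs are the nonnegative upper semicomputable numbers. Their examples are very rigid. Uniform mixing makes the entropy computable, and the necessary and the sufficient conditions of \cite{PS}, which concern the speed of computation, do not match. The closest results on optimization problems that we know are those of Aharonov and Irani \cite{AI} and Watson and Cubitt \cite{WC}, who encode hard problems in the digits of a ground state energy density. The appearance of two quantifiers agrees with McLoughlin's theorem \cite{McL} that the covering radius problem for linear codes is $\Pi_2^{\mathrm p}$-complete.

The main difficulty is that a safe symbol allows any computation to be corrupted at bounded cost. A computation that can be spoiled by one error contributes at most the reciprocal of its volume to a density. We need a computation of length $N^c$ to contribute about $1/N$, for arbitrarily large $c$, and we need the contributions to add up to exactly $x$. We work with a lattice version of the non-alternating mean payoff games of \cite{MYgames}. Alice claims a payoff and displays certificates for it. Bob punishes an excessive claim by laying out probabilistically checkable proofs, in the sense of \cite{BFL,BFLS}, that her certificates are invalid. Such proofs were applied to the second level of the polynomial hierarchy by Ko and Lin \cite{KL}. As in \cite{DRS}, the computations take place in blocks that know their coordinates and exchange messages with their neighbors.

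Section~\ref{sec:prelim} contains the definitions and the proof that (1) implies (3). In Section~\ref{sec:lines} we describe proofs that can be checked along axis-parallel lines. In Section~\ref{sec:game} we introduce the games, convert their values into covering radii, and deduce Theorems~\ref{thm:main}--\ref{thm:undec} from a statement about games, Theorem~\ref{thm:game}. That theorem is proved in Section~\ref{sec:construction}. Section~\ref{sec:conclusion} lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patterns and shift spaces}
We write $\e_1,\dots,\e_d$ for the standard basis of $\Z^d$, and $Q_n:=\{0,\dots,n-1\}^d$. A function on $\Z^d$ is \emph{periodic} if it is invariant under $n\Z^d$ for some $n$. The mean of a periodic real function $f$ is denoted $\av f$. For two functions on a finite set, $d_H$ is the number of points at which they differ, and $\dist$ is the fraction of such points.

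Let $\Sigma$ be a finite alphabet. A \emph{shift space} is a nonempty closed translation-invariant set $X\subseteq\Sigma^{\Z^d}$. Let $\cC_n(X)\subseteq \Sigma^{Q_n}$ be the set of restrictions of its points to $Q_n$. An \emph{SFT} is a shift space defined by finitely many forbidden finite patterns. A \emph{factor} of a shift space is its image under a sliding block code, and factors of SFTs are called \emph{sofic}.

A symbol $*\in\Sigma$ is \emph{safe} for $X$ if changing any set of entries of a point of $X$ to $*$ gives a point of $X$. We call this operation \emph{erasing}. An SFT has the \emph{finite extension property} \cite{BMP} if, for some $g$ and some finite list of forbidden patterns defining it, the following holds for all $S\subseteq\Z^d$: a pattern on $S$ that extends to $S+[-g,g]^d$ without forbidden patterns extends to a point of the SFT. An SFT with a safe symbol has this property \cite[Section 2]{BMP}, so (2) implies (1) in Theorem~\ref{thm:main}.

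\subsection{Approximable numbers}

\begin{definition}\label{def:approx}
Let $c\in\N$. Let $\cD$ be a deterministic multitape Turing machine that receives integers $0\le a\le N$ and strings $y,z\in\{0,1\}^{N^c}$, and halts in $O(N^c)$ steps. We say that $y$ \emph{certifies} $(N,a)$ if $\cD$ accepts $(N,a,y,z)$ for every $z$.

A number $x\in[0,1]$ is \emph{$\Sp$-approximable with exponent $c$} if there is such a machine for which, whenever $N$ is large enough,
\begin{enumerate}[label=(\roman*)]
\item if $a>Nx$, then no string certifies $(N,a)$;
\item if $a\le Nx-1$, then some string certifies $(N,a)$.
\end{enumerate}
It is \emph{$\Sp$-approximable} if this holds for some $c$.
\end{definition}

\subsection{The covering radius}
For a shift space $X\subseteq\Sigma^{\Z^d}$ put
\[
r_n(X):=\max_{w\in\Sigma^{Q_n}}\ \min_{w'\in\cC_n(X)}d_H(w,w'),\qquad R(X):=\lim_{n\to\infty}\frac{r_n(X)}{n^d}.
\]
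Repeating a worst pattern shows that $r_{n'}\ge\lfloor n'/n\rfloor^d r_n$. Hence the limit exists and equals $\sup_n r_n/n^d$.

\begin{prop}\label{prop:necessary}
If $X$ is a factor of a $\Z^d$-SFT with the finite extension property, then $R(X)$ is $\Sp$-approximable with exponent $3d$.
\end{prop}

\begin{proof}
Let $g$ bound the extension distance, the diameters of the forbidden patterns, and the radius of the sliding block code. Then $\cC_n(X)$ consists of the images on $Q_n$ of the patterns on $Q_n+[-2g,2g]^d$ that contain no forbidden pattern. Placing such patterns along $(n+5g)\Z^d$ creates no forbidden pattern. So arbitrary elements of $\cC_n(X)$, placed along this lattice, occur together in a point of $X$. It follows that $r_{j(n+5g)}\le j^d\big(r_n+(n+5g)^d-n^d\big)$ for all $j$, and therefore
\[
R(X)-C/n\le r_n/n^d\le R(X)
\]
for an integer $C$ depending on $X$.

Take $n=CN$. Interpret a prefix of $y$ as a pattern $w\in\Sigma^{Q_n}$, and a prefix of $z$ as a pattern on $Q_n+[-2g,2g]^d$ over the alphabet of the SFT. Let $\cD$ accept if the second pattern contains a forbidden pattern, or if its image differs from $w$ in at least $an^d/N$ places. This takes $O(N^{3d})$ steps, and a certificate exists if and only if $r_n/n^d\ge a/N$.
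\end{proof}

\section{Low-degree polynomials and line tests}\label{sec:lines}

This section provides the proof system that Bob will use. It is a proof of proximity \cite{BGHSV} obtained by the arithmetization of \cite{BFL,BFLS}. The method is standard. We include the details because we need every test to involve a single axis-parallel line, with no loss of a power of the field size in the error estimates.

Let $p$ be a prime, and identify $\F=\F_p$ with $\{0,\dots,p-1\}$. A \emph{line} in $\F^b$ always means an axis-parallel line. A polynomial has \emph{degree less than $D$} if this holds in each variable separately. If $2bD\le p$, then by the Schwartz--Zippel lemma two distinct such polynomials in at most $b$ variables differ at more than half of all points.

The comparison of three hyperplanes in the next proof comes from \cite{RS,BS}.

\begin{lemma}\label{lem:lowdeg}
Let $2bD\le p$. Suppose that $f:\F^b\to\F$ has degree less than $D$ on all but at most $\varepsilon p^{b-1}$ lines. Then $\dist(f,g)\le 40^b\varepsilon$ for some polynomial $g$ of degree less than $D$.
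\end{lemma}

\begin{proof}
We may assume $40^b\varepsilon<1$, which settles $b=1$. For $b=2$, interpolate $g$ from $D$ non-exceptional lines $\{u_1=s\}$. Then $f=g$ on every non-exceptional line $\{u_2=t\}$, so $\dist(f,g)\le\varepsilon$.

Let $b\ge3$ and $\varepsilon'=40^{b-1}\varepsilon$. For $i=1,2,3$, induction gives a function $G_i$ that has degree less than $D$ on each hyperplane $\{u_i=t\}$ and satisfies $\dist(f,G_i)\le\varepsilon'$. For $i=1,2$, call $\{u_i=t\}$ \emph{good} if $G_i$ and $G_3$ differ on at most a tenth of it. In each of these two directions, the fraction of hyperplanes that are not good is at most $20\varepsilon'<\frac12$.

If $\{u_1=s\}$ is good, then $G_1=G_3$ on all of $\{u_1=s,\,u_3=t'\}$ for at least $4/5$ of the values $t'$. The same is true of $G_2$ on a good hyperplane $\{u_2=t\}$. Thus $G_1=G_2$ on at least $3/5$ of $\{u_1=s,\,u_2=t\}$, and hence on all of it. Interpolate $g$ from the values of $G_1$ on $D$ good hyperplanes $\{u_1=s\}$. Then $g=G_2$ on every good $\{u_2=t\}$, so $\dist(f,g)\le21\varepsilon'$.
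\end{proof}

For $h\in\N$ put $H=\{0,\dots,h-1\}$. We list the points of $H^j$ in \emph{snake order}: the first coordinate moves fastest, and each coordinate reverses direction whenever a later one changes. Consecutive points are then adjacent. Whether $u$ and $u+\e_i$ are consecutive, and in which order, depends only on which coordinates of $u$ are odd, which equal $0$, and which equal $h-1$. We call these data the \emph{position bits} of $u$. They also tell whether $u$ is the first or last point.

\begin{prop}\label{prop:lines}
Let $b>2\nu$ be even. Let $\cM$ be a nondeterministic one-tape Turing machine whose input consists of $\zeta\in\{0,1\}^h$ and $w\in\{0,1\}^{H^\nu}$, written on two tracks with $w$ in snake order. Suppose that $\cM$ halts in fewer than $h^{b/2}$ steps for large $h$.

Then there are $C,q\in\N$ such that for every large $h$ there is a prime $p\in[h,Ch]$, and for every $\zeta$ there is a test for $\F^q$-valued functions on lines of $\F^b$, with the following properties. Here $\Pi_1$ is the first component of $\Pi:\F^b\to\F^q$.
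\begin{enumerate}[label=(\alph*)]
\item The prime and the outcome of the test can be computed in time $O(h^{\gamma_0})$, where the exponent $\gamma_0$ is absolute.
\item If $\cM$ accepts $(\zeta,w)$, then some $\Pi$ passes the test on every line and satisfies
\begin{equation}\label{eq:input}
\Pi_1(u)=w(u_1,\dots,u_\nu)\qquad\text{for }u\in H^\nu\times\F^{b-\nu}.
\end{equation}
\item Let $\varepsilon<1/C$. If some $\Pi$ fails the test on at most $\varepsilon p^{b-1}$ lines and violates \eqref{eq:input} at no more than $\varepsilon p^b$ points, then $\cM$ accepts $(\zeta,w')$ for some $w'$ with $\dist(w,w')\le C\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Index both the tape cells and the times by $H^{b/2}$ in snake order, so that a computation table is indexed by $H^b$. Use the usual Wang tile encoding, in which correctness is a condition on single entries and on pairs of entries that are consecutive in space or in time. Write each entry as a tuple of bits $T(u)=(T_1(u),T_2(u),\dots)$ of fixed length, arranged so that $T_1$ restricted to $H^\nu\times\{0\}$ is the input $w$.

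The table describes an accepting run on $(\zeta,w)$, for some $w$, if and only if for every $u\in H^b$ and $1\le i\le b$ a fixed Boolean function vanishes at
\[
\big(T(u),\ T(u+\e_i),\ \text{the position bits of }u,\ \zeta_{u_1}\big).
\]
This function ignores $T(u+\e_i)$ when $u_i=h-1$. Replace it by its multilinear extension. Replace the position bits and $\zeta_{u_1}$ by their univariate interpolants of degree less than $h$. For any $T$ defined on $\F^b$, this gives a function on $\F^b$ whose values on a line in direction $i$ are determined by the values of $T$ on that line. Adjoin the functions $T_j(T_j-1)$, assign them to direction $1$, and call the resulting vector of functions $\Phi[T]$. Then $\Phi[T]$ vanishes on $H^b$ if and only if $T|_{H^b}$ is an accepting table. If $T$ has degree less than $h$, then $\Phi[T]$ has degree less than $D=C_0h$, where $C_0$ depends only on $\cM$ and $b$. Let $p$ be the least prime that is at least $2bD$.

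The function $\Pi$ consists of tables $T$, $\Phi^0,\dots,\Phi^b$ and $I^{\nu+1},\dots,I^b$, with $\Pi_1=I^b$. Put $I^\nu:=T_1$. On a line in direction $i$ we test that:
\begin{itemize}
\item $T$ has degree less than $h$, and $\Phi^0$ agrees with $\Phi[T]$ in the components assigned to direction $i$;
\item $\Phi^{i-1}$ has degree less than $D$, and $\Phi^i$ is the polynomial of degree less than $h$ that agrees with it where $u_i\in H$;
\item if $i>\nu$, then $I^{i-1}$ has degree less than $h$, and $I^i$ is constant and equal to the value of $I^{i-1}$ at $u_i=0$;
\item $\Phi^b=0$.
\end{itemize}
This requires a bounded number of univariate interpolations, so (a) holds. For (b), interpolate an accepting table and define the other tables as the tests prescribe. The last of the $\Phi^i$ has degree less than $h$ and vanishes on $H^b$, so it is zero.

For (c), Lemma~\ref{lem:lowdeg} gives $\tilde T$ of degree less than $h$ with $\dist(T,\tilde T)=O(\varepsilon)$. Define polynomials $\tilde\Phi^i$ and $\tilde I^i$ from $\tilde T$ by the first three rules. Then $\dist(\Phi^0,\tilde\Phi^0)=O(\varepsilon)$. On a line in direction $i$ that passes the test, either $\Phi^{i-1}=\tilde\Phi^{i-1}$, in which case $\Phi^i=\tilde\Phi^i$, or $\Phi^{i-1}$ and $\tilde\Phi^{i-1}$ differ on at least half of the line. Hence
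\[
\dist(\Phi^i,\tilde\Phi^i)\le2\dist(\Phi^{i-1},\tilde\Phi^{i-1})+\varepsilon,
\]
and likewise for the $I^i$. So $\tilde\Phi^b$ vanishes outside a fraction $O(\varepsilon)$ of $\F^b$, and is the zero polynomial if $C$ is large. It agrees with $\Phi[\tilde T]$ on $H^b$. Therefore $\tilde T|_{H^b}$ is an accepting table for some input $(\zeta,w')$.

Finally, $\tilde I^b(u)=w'(u_1,\dots,u_\nu)$ on $H^\nu\times\F^{b-\nu}$, a set whose density in $\F^b$ is bounded below. Since $\dist(I^b,\tilde I^b)=O(\varepsilon)$, we get $\dist(w,w')=O(\varepsilon)$.
\end{proof}

\section{A mean payoff game on the lattice}\label{sec:game}

Let $U=\{0,\pm\e_1,\dots,\pm\e_d\}$. A \emph{game} on $\Z^d$ consists of finite alphabets $A$ and $B$ and a payoff function $P:A^U\times B^U\to\Z$. Alice chooses $\alpha\in A^{\Z^d}$. Bob sees it and chooses $\beta\in B^{\Z^d}$. At each site $v$ Alice receives $P_v(\alpha,\beta):=P(\alpha|_{v+U},\beta|_{v+U})$. Put
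\[
V_n:=\max_\alpha\min_\beta\sum_{v\in Q_n}P_v(\alpha,\beta),\qquad V:=\lim_{n\to\infty}\frac{V_n}{n^d},
\]
where $\alpha$ and $\beta$ range over configurations on the torus $(\Z/n\Z)^d$.

To see that the limit exists, let $V_n^\circ$ be the max-min obtained by keeping only the terms with $v+U\subseteq Q_n$. Then $V_n-V_n^\circ=O(n^{d-1})$. Cutting $Q_{n'}$ into translates of $Q_n$ gives $V^\circ_{n'}/n'^d-V_n^\circ/n^d=O(1/n+n/n')$. The same comparison gives two criteria:
\begin{enumerate}[label=(V\arabic*)]
\item $V\le\theta$ if, against every periodic $\alpha$, the infimum of the mean payoff over periodic $\beta$ is at most $\theta$. (Take $\alpha$ to be the periodic extension of an optimal pattern for $V_n^\circ$.)
\item $V\ge\theta$ if some $\alpha$ satisfies $\sum_{v\in Q_n}P_v(\alpha,\beta)\ge\theta n^d-o(n^d)$, uniformly over all $\beta$ that equal a fixed symbol outside $Q_n$.
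\end{enumerate}

The next theorem produces games with prescribed values, and the proposition after it turns values into covering radii.

\begin{thm}\label{thm:game}
There is an absolute constant $\kappa$ such that the following holds. Let $x\in(0,1)$ be irrational and $\Sp$-approximable with exponent $c$. Then there are $d\le\kappa c$ and $K\in\N$ such that, for infinitely many $L\in\N$, some game on $\Z^d$ satisfies
\[
|P|\le K,\qquad |B|\le K\log L,\qquad V=Lx-\lfloor Lx\rfloor .
\]
\end{thm}

\begin{prop}\label{prop:gadget}
For all $d,K,r\in\N$ there is a constant $C$ with the following property. Consider a game on $\Z^d$ with $|P|\le K$, and integers $L\ge C|B|$ and $M$ such that
\[
x:=\frac{M+V}{L}\in\Big[\frac1r,\,1-\frac2r\Big].
\]
From the game and $K,r,L,M$ one can compute a $\Z^d$-SFT with a safe symbol whose covering radius is $x$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:dim} and \ref{thm:undec}, assuming Theorem \ref{thm:game} and Proposition \ref{prop:gadget}]
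We have seen that (2) implies (1). Proposition~\ref{prop:necessary} shows that (1) implies (3), and that $c(x)\le3d(x)$.

Assume (3). The values $0$ and $1$ are attained in $\{*,1\}^\Z$ by the full shift and by $\{*^\Z\}$. For $0<x<1$, choose $r$ with $x\in[1/r,1-2/r]$. If $x$ is rational, apply Proposition~\ref{prop:gadget} to the zero game on $\Z$, writing $x=M/L$ with $L$ large. If $x$ is irrational, apply it to a game from Theorem~\ref{thm:game} with $L\ge CK\log L$ and $M=\lfloor Lx\rfloor$. This proves (2), with $d\le\kappa c(x)$.

For Theorem~\ref{thm:undec}, let $A$ be a set of Wang tiles and $|B|=1$. Let $P=-1$ if the central tile does not match one of its neighbors, and $P=0$ otherwise. If $A$ tiles the plane, then $V=0$. If it does not, then every square of some fixed size contains a mismatch, so $V<0$. Apply Proposition~\ref{prop:gadget} with $r=5$, a fixed large even $L$, and $M=L/2$. The resulting SFT has covering radius $\frac12$ if and only if $A$ tiles the plane, and this is undecidable \cite{Berger}.
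\end{proof}

To prove Proposition~\ref{prop:gadget}, we first show that Alice gains little by playing on only part of the torus. For $S\subseteq(\Z/n\Z)^d$ let $S^\circ=\{v: v+U\subseteq S\}$.

\begin{lemma}\label{lem:partial}
Suppose that $0\le P\le2K$, and let $J=2K(2d+1)$. For every $S$ and $\alpha\in A^S$ there is $\beta\in B^S$ with
\[
\sum_{v\in S^\circ}P_v(\alpha,\beta)\le\frac{V_n}{n^d}|S^\circ|+J|S\setminus S^\circ|.
\]
\end{lemma}

\begin{proof}
Let $\alpha^*$ be optimal on the torus, with best reply $\beta^*$. By averaging over translates of this pair, we may assume that its payoff on $S^\circ$ is at most $V_n|S^\circ|/n^d$. Extend $\alpha$ by $\alpha^*$ outside $S$, and let $\beta$ be a best reply to the extension. Let $\beta'$ equal $\beta^*$ on $S$ and $\beta$ elsewhere. Then
\[
\sum_vP_v(\alpha,\beta)\le V_n\le\sum_vP_v(\alpha^*,\beta').
\]
The terms with $v+U$ disjoint from $S$ are the same on both sides. For $v\in S^\circ$ the term on the right is $P_v(\alpha^*,\beta^*)$. For every other $v$ the set $v+U$ meets $S\setminus S^\circ$, so these terms contribute at most $J|S\setminus S^\circ|$.
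\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Adding $K$ to $P$ and subtracting $K$ from $M$, we may assume $0\le P\le2K$. With $J$ as in Lemma~\ref{lem:partial}, put
\[
\Delta=(2d+1)(J+2K),\qquad \tau=M-\Delta-J,\qquad \rho=1-\tfrac1r,\qquad C=4r^2\Delta .
\]
Then $xL=\tau+\Delta+J+V$, so $xL-\Delta\le\tau+\Delta\le xL$. Choose disjoint sets $E_s\subseteq\{0,\dots,L-1\}$ of size $r\Delta$, one for each $s\in B$, and let $E$ be their union. Since $(1-x)L\ge2L/r$, we have
\begin{equation}\label{eq:room}
L-|E|\ge xL+\Delta\ge\tau+2\Delta.
\end{equation}

\textbf{The shift space.} The alphabet is $\{*\}\cup(\{0,\dots,L-1\}\times A)$. A \emph{cell} is a pair $(z,a)\in\Z^d\times A$. In a configuration $w$, position $i$ of this cell is \emph{missing} if $w(z+i\e_1)\ne(i,a)$. If $t'$ positions outside $E$ and $t''$ positions in $E$ are missing, the \emph{credit} of the cell is $t'+\lceil\rho t''\rceil$. The cell is \emph{alive} if its credit is less than $\tau+2\Delta$. It \emph{names} $s\in B$ if all of $E_s$ is missing.

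Let $\iota(v)=(Lv_1,v_2,\dots,v_d)$. We define $X$ by two local rules:
\begin{enumerate}[label=(X\arabic*)]
\item A cell that is alive names some symbol and has credit at least $\tau$.
\item If the cells $(z+\iota(u),a_u)$, $u\in U$, are all alive, then they name symbols $s_u$ such that the credit of $(z,a_0)$ is at least $\tau+J+P((a_u)_u,(s_u)_u)$.
\end{enumerate}
Erasing only enlarges the sets of missing positions, so $*$ is safe. By \eqref{eq:room}, $X$ contains the constant configuration $*$.

We may compute $R(X)$ on the tori $\Z^d/\iota(n\Z^d)$, because erasing a boundary layer converts admissible patterns on a box into admissible patterns on a torus, and conversely. A nearest admissible pattern can always be obtained by erasing.

\textbf{Lower bound.} Let $\alpha$ be optimal for $V_n$, and put $w(\iota(v)+i\e_1)=(i,\alpha_v)$. Consider a set of erasures that makes $w$ admissible. The number of erasures in the cell $(\iota(v),\alpha_v)$ is its credit plus $\lfloor t''/r\rfloor$. So each symbol that it names costs $\Delta$ in addition to the credit.

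Call $v$ \emph{regular} if this cell is alive and names exactly one symbol, and let $\beta_v$ be that symbol. Choose $\beta_v$ arbitrarily at the other sites. An irregular site costs at least $\tau+2\Delta$. A regular site costs at least $\tau+\Delta$, and at least $\tau+\Delta+J+P_v(\alpha,\beta)$ if all of $v+U$ is regular. The surplus $\Delta$ at an irregular site pays for $J+P_v$ at every $v$ whose neighborhood contains it. The total cost is therefore at least $(\tau+\Delta+J)n^d+V_n$, which gives $R(X)\ge x$.

\textbf{Upper bound.} Let $w$ be arbitrary, and write $t$ for the number of missing positions of a cell. Each site is a non-missing position of at most one cell. So we can erase in different cells independently, and $\sum_{\text{cells}}(L-t)\le Ln^d$.

If $t>xL/2$, erase positions outside $E$ until the cell is not alive. This is possible by \eqref{eq:room}. Since $(\rho-x)t\ge L/(2r^2)\ge\Delta$, the cost is at most
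\[
\max(0,\ \tau+2\Delta-\rho t)\le x(L-t).
\]

The remaining cells have $t<L/2$, so there is at most one for each $z$. Group them by the coset of $z$ modulo $\iota(\Z^d)$. Each group is a pattern $\alpha$ on a subset $S$ of $(\Z/n\Z)^d$. Take $\beta$ from Lemma~\ref{lem:partial}. Put $\tau_v=\tau+J+P_v(\alpha,\beta)$ for $v\in S^\circ$, and $\tau_v=\tau$ for $v\in S\setminus S^\circ$. In the cell at $v$, erase what is left of $E_{\beta_v}$, and then erase positions outside $E$ until the credit is at least $\tau_v$. After this (X1) and (X2) hold everywhere.

If the first step erases $j\le r\Delta$ positions, it leaves a credit of at least $\rho(t+j)$. The cost of the cell is thus at most
\[
\max\big(j,\ j+\tau_v-\rho(t+j)\big)\le\max(r\Delta,\ \tau_v+\Delta-\rho t)\le\tau_v+\Delta-xt.
\]
The last step uses $\tau+\Delta-xt\ge xL/2-\Delta\ge r\Delta$. By Lemma~\ref{lem:partial}, the cost of the group is at most
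\[
\sum_{v\in S}\Big(\tau+\Delta+J+\frac{V_n}{n^d}-xt\Big)=\sum_{v\in S}\Big(x(L-t)+\frac{V_n}{n^d}-V\Big).
\]
Altogether we have erased at most $(x+o(1))Ln^d$ sites, so $R(X)\le x$.
\end{proof}

\section{A game with a prescribed value}\label{sec:construction}

This section proves Theorem~\ref{thm:game}. In the game that we construct, Alice draws cubes and earns one unit for each. She also writes a layer of bits in which she can display certificates. Bob recovers one unit for each \emph{token} he places. A token must be placed where Alice's cubes are dense enough to amount to a claim $x\ge a/N$, and it must be supported by a proof that her bits contain no certificate for this claim. Either player may break the rules, at a fixed price per site.

\subsection{Boxes}
Both players draw boxes by the same mechanism. Fix a set $I$ of directions. Suppose that every symbol is either blank or carries, for each $i\in I$, two flags $\first_i$ and $\last_i$, each on or off. The \emph{frame rule} at $v$ says:
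\begin{quote}
If $v$ is not blank, $i\in I$, and $\last_i$ is off at $v$, then $v+\e_i$ is not blank, has $\first_i$ off, and has the same flags as $v$ in the other directions.
\end{quote}
There may be further local rules. A \emph{defect} is a site at which some rule fails. A \emph{corner} is a non-blank site with every $\first_i$ on. A \emph{perfect box} is a finite box in the directions $I$, without blanks or defects, in which $\first_i$ and $\last_i$ mark exactly the lower and the upper face in direction $i$. A corner is \emph{imperfect} if it lies in no perfect box.

\begin{lemma}\label{lem:boxes}
Distinct perfect boxes are disjoint. If only finitely many sites are not blank, then there are at most as many imperfect corners as defects. In a periodic configuration the same holds for their densities.
\end{lemma}

\begin{proof}
A perfect box is recovered from any of its sites by following the flags, which gives disjointness.

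Let $z$ be a corner. For $i\in I$ let $s_i\ge0$ be least such that $z+s_i\e_i$ has $\last_i$ on or is a defect. It is finite, since otherwise all later sites on this ray would be non-blank with $\first_i$ off. Let $\Lambda=z+\prod_{i\in I}[0,s_i]$. Suppose that $v\in\Lambda$, and that the box $[z,v]$ has no defect other than possibly $v$. By induction and the frame rule, each $u\in[z,v]$ is non-blank and has the same flags in direction $i$ as $z+(u_i-z_i)\e_i$.

Hence $\Lambda$ is a perfect box if it has no defect. Otherwise assign to $z$ the lexicographically first defect $v$ in $\Lambda$. We recover $z$ from $v$ by moving backwards in each direction $i$ until $\first_i$ is on. So the assignment is injective. It also commutes with the periods of the configuration.
\end{proof}

\subsection{Parameters}
Let $\cD$ be a machine for $x$ as in Definition~\ref{def:approx}. Let $\gamma\in\N$ be the absolute constant specified in Section~\ref{subsec:bob}, and put
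\[
m=3\gamma+8,\qquad \nu=(2m+2)c+2 .
\]
To a \emph{level} $k\in\N$ we attach the numbers
\[
n=2^k,\qquad h=n^2,\qquad N=n^{2m+2},\qquad \delta_k=n^{-m}.
\]
From now on $n$, $h$ and $N$ refer to the level under discussion.

There is an absolute constant $\eta\in(0,1)$ such that, for every large length, there is a binary code of rate at least $\eta$ with a uniform polynomial-time decoder that corrects a fraction $\eta$ of errors. One can take Justesen's codes \cite{Justesen} and pad them with zeros. Since $n^{\nu-1}=nN^c$, for large $k$ we may use such a code to write strings $y\in\{0,1\}^{N^c}$ on blocks of shape $1\times n\times\dots\times n$ in $\Z^\nu$. We let the decoder return some string on every input.

Call $w\in\{0,1\}^{H^\nu}$ \emph{$a$-refutable} if no block of this shape in $w$ decodes to a string that certifies $(N,a')$ for some $a\le a'\le N$. A nondeterministic machine $\cM$ can verify this by guessing a rejected string $z$ for each block and each $a'$. We give it $a$ as a string $\zeta$ of length $h$. For large $h$ it runs in fewer than $h^{b/2}$ steps, where $b>2\nu$ is even and bounded by an absolute multiple of $c$.

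Apply Proposition~\ref{prop:lines} to $\cM$. At each large level we obtain a prime $p$ with $n^2\le p\le n^3$, and a line test for each $a$. Put $d=b+4$. We call $5,\dots,d$ the \emph{proof directions}, and identify their span with $\Z^b$.

None of these choices involves $L$. By the theory of continued fractions, there are infinitely many $L$ for which
\[
\theta:=Lx-M<1/L,\qquad\text{where }M=\lfloor Lx\rfloor.
\]
Fix a large such $L$, and define $k_0$ by $2^{(m+1)(k_0-1)}\le L<2^{(m+1)k_0}$. Only levels $k\ge k_0$ are used, so we may assume any inequality that holds for all large $k$ independently of $L$. At these levels $L<n^{m+1}$, and so
\begin{equation}\label{eq:precision}
2L/N\le\delta_k .
\end{equation}

\subsection{Alice's rules}
A symbol of Alice consists of a \emph{certificate bit} and a frame symbol for the directions $2,\dots,m+1$. Besides the frame rule, she has two kinds of rules.

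First, the certificate bits at $v$ and $v+\e_{4+i}$ must agree for $\nu<i\le b$.

Second, her perfect boxes must be cubes of side at least $2^{k_0}$. To enforce this, each non-blank site $v$ carries counters. In a box with corner $z$, their intended values are $\min(1+v_2-z_2,\,2^{k_0})$ and, for $3\le i\le m+1$, the number $(v_2-z_2)-(v_i-z_i)$ truncated to $[-2,2]$. We require the intended values at corners. Across each step governed by the frame rule, every counter must make a transition that occurs for that direction in the intended assignment. In a perfect box the first counter is then correct, and the others have the correct signs. Finally, the first counter must equal $2^{k_0}$ where $\last_2$ is on, and the counter for $i$ must vanish where $\last_2$ and $\last_i$ are both on.

Bob will measure the density of her cubes as follows. Suppose that $v$ lies in an interval of non-blank sites in direction $2$, with $\first_2$ on exactly at its first site and $\last_2$ on exactly at its last site. Such an interval is unique, and we let $\ell(v)$ be its length. If there is none, let $\ell(v)=0$. Define
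\[
\omega_k(v)=\begin{cases}\ell(v)^{-m}&\text{if }2^{k_0}\le\ell(v)\le2^k,\\0&\text{otherwise,}\end{cases}
\qquad
f_k(v)=2^{-k}\sum_{t=0}^{2^k-1}\omega_k(v+t\e_1).
\]
Note that $f_k(z+n\e_2)$ is determined by her frame on the rectangle $z+[0,n)\e_1+[0,2n]\e_2$.

\begin{lemma}\label{lem:excess}
Let $\alpha$ be periodic, with defects of density $\varepsilon$. Let $\mu_k$ be the density of the set $\{f_k>\theta+\delta_k\}$. For every $k_1\ge k_0$, the density of Alice's corners is at most
\[
\theta+\varepsilon+2\delta_{k_1}+2^{m+1}\sum_{k=k_0}^{k_1}\delta_k\mu_k .
\]
\end{lemma}

\begin{proof}
A perfect cube of side $s$ has $s^m$ sites, all with $\ell=s$. By Lemma~\ref{lem:boxes}, the density of corners is therefore at most
\[
\varepsilon+\delta_{k_1}+\av{\omega_{k_1}}=\varepsilon+\delta_{k_1}+\av{f_{k_1}}.
\]
Put $g_k=\max(0,f_k-\theta-\delta_k)$, so that $g_{k_0-1}=0$. Since $\omega_k\le\omega_{k-1}+\delta_{k-1}$, at every $v$ with $g_k(v)>0$ we have
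\[
g_k(v)\le\tfrac12\big(g_{k-1}(v)+g_{k-1}(v+2^{k-1}\e_1)\big)+2\delta_{k-1}.
\]
Hence $\av{g_k}\le\av{g_{k-1}}+2^{m+1}\delta_k\mu_k$. Sum over $k$ and use $f_{k_1}\le\theta+\delta_{k_1}+g_{k_1}$.
\end{proof}

\subsection{Bob's rules and the payoff}\label{subsec:bob}
Bob draws boxes in the directions $1,2,3$, and we call his perfect boxes \emph{tiles}. His corners may carry a token. A tile contains a run of a deterministic Turing machine $\cT$ with a two-dimensional tape in the directions $1,2$, with time in direction $3$. The tape has work tracks and the following read-only tracks: a \emph{copy track}, a \emph{label track}, and an \emph{outgoing} and an \emph{incoming} track for each proof direction. All tracks are empty at blank sites. Besides the frame rule, Bob has the following rules, each of which involves only $v+U$.
\begin{itemize}
\item Where $\first_3$ is on, the work tracks are empty, and there is a head, in its initial state, exactly at corners. Each later layer of a box follows from the previous one by a step of $\cT$, and the head never leaves the box. Where $\last_3$ is on, a head must be in the accepting state. The machine idles after accepting.
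\item Where $\first_3$ is on, the copy track records Alice's certificate bit, whether her frame symbol is blank, and her flags in direction $2$.
\item For each proof direction $j$, the outgoing track at $v$ equals the incoming track at $v+\e_j$, and the incoming track at $v$ equals the outgoing track at $v-\e_j$. If $v$ is a corner and one of these tracks is nonempty at $v$, then the corresponding neighbor is a corner.
\end{itemize}

The label of a tile has the form $(k,a,u,\lambda_1,\dots,\lambda_b)$. Here $u\in\{0,\dots,p-1\}^b$, and $\lambda_i$ is an $\F^q$-valued function on the line through $u$ in direction $i$. In a tile with corner $z$, the machine $\cT$ reads Alice's data from the copy track and checks the following.
\begin{enumerate}[label=(T\arabic*)]
\item $k\ge k_0$ and $0\le a\le N$.
\item Each $\lambda_i$ passes the line test for $k$ and $a$, and all the $\lambda_i$ have the same value at $u$.
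\item If $u_1,\dots,u_\nu\in H$, then the first component of this value is the certificate bit at $z$.
\item In direction $4+i$, the outgoing message is $(k,a,u+\e_i,\lambda_i)$ if $u_i<p-1$, and the incoming message is $(k,a,u,\lambda_i)$ if $u_i>0$. Messages are written from the corner in direction $1$, in a prefix-free encoding. In the excluded cases the track is empty at the corner.
\item If there is a token, then $u_1=u_2=0$ and $M+f_k(z+n\e_2)\ge L(a+1)/N$.
\end{enumerate}

The integers $L$, $M$ and $k_0$ are stored in the finite control of $\cT$, and nothing else in it depends on $L$. So $\cT$ has $O(\log L)$ states and a fixed tape alphabet, and $|B|=O(\log L)$.

A correct label of level $k$ has $O(p\log p)$ bits. The numbers in (T5) have $O(n\log n)$ bits, because $\log L=O(k)$. Together with Proposition~\ref{prop:lines}(a), this shows that the checks take time polynomial in $n$. The coefficients may depend on $m$ and $\cM$, but not on $L$, and the degree is absolute. We let $\gamma$ exceed this degree. Then, for $k_0$ large, an accepting run of level $k\ge k_0$ fits in a box of side $n^\gamma$.

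The payoff is
\[
P_v=\mathbf 1[\text{corner of Alice}]-2\cdot\mathbf 1[\text{defect of Alice}]-\mathbf 1[\text{token}]+(4b+1)\cdot\mathbf 1[\text{defect of Bob}],
\]
with all four events taken at $v$. It is bounded independently of $L$.

\subsection{A strategy for Bob}

\begin{lemma}\label{lem:upper}
$V\le\theta$.
\end{lemma}

\begin{proof}
Let $\alpha$ be periodic, and use the notation of Lemma~\ref{lem:excess}. For $k_0\le k\le k_1$, Bob reserves the hyperplanes $v_4\equiv2^{k-1}\pmod{2^k}$ for level $k$. These families are disjoint. He partitions them into aligned boxes of side $n^\gamma$ in the directions $1,2,3$. He groups the boxes into arrays of side $p$ in the proof directions, so that each box has a position $u\in\{0,\dots,p-1\}^b$. He translates the whole layout by a random vector, uniform modulo a common period of $\alpha$ and the layout.

In an array of level $k$ he takes $a=\lfloor Nx\rfloor+1$. Let $w\in\{0,1\}^{H^\nu}$ consist of Alice's bits at the corners of the boxes with $u\in H^\nu\times\{0\}$. Since $a>Nx$, the array $w$ is $a$-refutable. Bob takes $\Pi$ from Proposition~\ref{prop:lines}(b), labels each box with the restrictions of $\Pi$ to the lines through its position, and places a token wherever (T5) allows it. If Alice's bit at a corner differs from the one required by (T3), he writes the required bit on the copy track. This creates one defect, and he has no other defects.

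Such a discrepancy forces a defect of Alice on a fixed path of at most $bp$ sites, joining the corner at position $u$ to the one at $(u_1,\dots,u_\nu,0,\dots,0)$. So it has probability at most $bp\varepsilon$. The corners of level $k$ have density $n^{-1-3\gamma}$. Bob's expected penalty per site is therefore at most
\[
(4b+1)\sum_{k\ge k_0}n^{-1-3\gamma}\,bp\,\varepsilon\le\varepsilon,
\]
since $p\le n^3$ and $k_0$ is large.

By \eqref{eq:precision}, the inequality $f_k>\theta+\delta_k$ implies $M+f_k>Lx+2L/N\ge L(a+1)/N$. So a box of level $k$ with $u_1=u_2=0$ receives a token with probability at least $\mu_k$. The expected density of tokens of level $k$ is at least
\[
n^{-1-3\gamma}p^{-2}\mu_k\ge n^{1-m}\mu_k\ge2^{m+1}\delta_k\mu_k .
\]
By Lemma~\ref{lem:excess}, the expected mean payoff is at most $\theta+2\delta_{k_1}$. Some translate of the layout achieves this bound. Let $k_1\to\infty$ and apply (V1).
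\end{proof}

\subsection{A strategy for Alice}
Since $\theta<2^{-(m+1)(k_0-1)}$, we can write
\[
\theta=\sum_{j\ge k_0}t_j2^{-(m+1)j},\qquad t_j\in\{0,\dots,2^{m+1}-1\}.
\]
For $k_0$ large we have $\sum_jt_j2^{-j}\le1$. So we can successively choose $t_j$ residue classes modulo $2^j$ for each $j$, all of them disjoint. Where $v_1$ belongs to a class chosen for $j$, Alice fills the hyperplane with $m$-dimensional cubes of side $2^j$. Her frame is blank elsewhere. Her corners then have lower density at least $\theta$, and
\begin{equation}\label{eq:honest}
f_k(v)=\sum_{j=k_0}^kt_j2^{-(m+1)j}\le\theta\qquad\text{for all $k\ge k_0$ and all $v$.}
\end{equation}

Her certificate bit depends only on $(v_5,\dots,v_{4+\nu})$. For each $k\ge k_0$ she chooses a string that certifies $(N,\lfloor Nx\rfloor-1)$. Where $v_5\equiv2^{k-1}\pmod{2^k}$, she repeats its codeword with period $n$ in the other $\nu-1$ coordinates. The remaining bits are $0$. Call this configuration $\alpha^*$. It has no defects.

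\begin{lemma}\label{lem:far}
Let $w\in\{0,1\}^{H^\nu}$ be any window of side $h$ in the certificate layer of $\alpha^*$, and let $a\le\lfloor Nx\rfloor-1$. Then $\dist(w,w')\ge\eta/(2n)$ for every $a$-refutable $w'$.
\end{lemma}

\begin{proof}
The window contains at least $n(n-1)^{\nu-1}$ disjoint copies of the codeword of level $k$. In each copy, $w'$ must differ from $w$ in more than $\eta n^{\nu-1}$ places. Dividing by $h^\nu=n^{2\nu}$ gives $\dist(w,w')\ge(\eta/n)(1-1/n)^{\nu-1}$.
\end{proof}

The remaining point is that Bob cannot profit from false or incomplete proofs, however he arranges them.

\begin{lemma}\label{lem:sound}
Suppose that Alice plays $\alpha^*$ and Bob uses finitely many non-blank sites. Then he has at most $4b+1$ times as many tokens as defects.
\end{lemma}

\begin{proof}
Put two tiles in the same \emph{family} if they have the same $k$, the same $a$, and the same value of $z-u$, where $z$ is the corner and $u$ is regarded as a vector in the proof directions. We identify a family with its set of positions $S\subseteq\{0,\dots,p-1\}^b$. Let $\partial(S)$ be the number of edges of this grid that join $S$ to its complement $S^c$.

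Let $u\in S$, and let $u'$ be adjacent to $u$ in the grid. By (T4) and Bob's rules, the site $z+u'-u$ is a corner. If it is the corner of a tile, then the messages of the two tiles agree. In that case $u'\in S$, and the two tiles hold the same function on the line through $u$ and $u'$. So every edge counted by $\partial(S)$ leads to an imperfect corner, and
\begin{equation}\label{eq:boundary}
\sum_S\partial(S)\le2b\cdot\#\{\text{imperfect corners of Bob}\}.
\end{equation}

Fix a family $S$ that contains a token, and write $\partial=\partial(S)$. We claim that
\begin{equation}\label{eq:volume}
|S|\le p^2\partial .
\end{equation}
Join each point of $S$ to each point of $S^c$ by changing the coordinates one at a time, in order. Each edge lies on at most $p^{b+1}/2$ of these paths. Hence $|S||S^c|\le p^{b+1}\partial/2$, and so $\min(|S|,|S^c|)\le p\partial$. To prove \eqref{eq:volume} we may therefore assume $|S^c|\le p\partial$.

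At most $\partial$ lines meet both $S$ and $S^c$, and at most $b|S^c|/p\le b\partial$ lines lie in $S^c$. For $u\in S$ let $\Pi(u)$ be the common value in (T2), and put $\Pi=0$ on $S^c$. On a line contained in $S$, all tiles hold the same function. This function is the restriction of $\Pi$, which therefore passes the test. By (T3), $\Pi$ satisfies \eqref{eq:input} at the points of $S$, for a window $w$ of the certificate layer. So $\Pi$ obeys the two bounds in Proposition~\ref{prop:lines}(c) with $\varepsilon=(b+1)\partial/p^{b-1}$.

Because $S$ contains a token, (T5) and \eqref{eq:honest} give $Lx\ge L(a+1)/N$, that is, $a\le\lfloor Nx\rfloor-1$. Lemma~\ref{lem:far} and Proposition~\ref{prop:lines}(c) now give $C\varepsilon\ge\eta/(2n)$. (This is trivial if $\varepsilon\ge1/C$.) Hence
\[
|S|\le p^b\le\frac{2C(b+1)}{\eta}\,np\,\partial\le p^2\partial,
\]
since $p\ge n^2$ and $k_0$ is large. This proves \eqref{eq:volume}.

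Partition the grid into the planes on which $u_3,\dots,u_b$ are constant. By (T5), each plane holds at most one token of the family. By \eqref{eq:volume}, at most $\partial$ planes are contained in $S$. Every other plane that meets $S$ contains a boundary edge. So the family has at most $2\partial$ tokens.

Every token outside the tiles is at an imperfect corner. By \eqref{eq:boundary}, the number of tokens is thus at most $4b+1$ times the number of imperfect corners. Lemma~\ref{lem:boxes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
We have seen that $d=b+4$ is at most an absolute multiple of $c$, that $P$ is bounded independently of $L$, and that $|B|=O(\log L)$. Lemma~\ref{lem:upper} gives $V\le\theta$.

If $\beta$ is blank outside $Q_t$, then it has $O(t^{d-1})$ defects outside $Q_t$. By Lemma~\ref{lem:sound}, the sum of $P_v(\alpha^*,\beta)$ over $Q_t$ is at least the number of Alice's corners in $Q_t$ minus $O(t^{d-1})$. This is at least $\theta t^d-o(t^d)$, so $V\ge\theta$ by (V2).
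\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

Theorem~\ref{thm:main} also limits the approximation of a single, fixed covering radius. Suppose that membership of $j$ in a set $\Lambda\subseteq\N$ is decided by an $\exists\forall$ computation of length $2^{O(j)}$. Then $x=\sum_{j\in\Lambda}4^{-j}$ is $\Sp$-approximable, since one can certify each element of $\Lambda$ up to $\log_2N$. So $x$ is the covering radius of an SFT with a safe symbol. An algorithm that approximates it within $\varepsilon$ in time polynomial in $1/\varepsilon$ would decide $\Lambda$ in deterministic time $2^{O(j)}$.

In our construction the alphabet and the dimension both depend on $x$, and we have made no attempt to reduce $\kappa$. For a fixed dimension, Theorem~\ref{thm:dim} determines the possible exponents only up to a constant factor.

\begin{quest}
Which numbers are covering radii of $\Z^2$-SFTs with a safe symbol?
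\end{quest}

The finite extension property enters only in Proposition~\ref{prop:necessary}. Strong irreducibility would suffice for the rate of convergence proved there, but we do not know that it gives short proofs of the admissibility of a pattern.

\begin{quest}
Is the covering radius of every strongly irreducible $\Z^d$-SFT $\Sp$-approximable?
\end{quest}

Finally, our argument uses the fact that optimal play can avoid defects altogether. In a counting problem defects occur with positive density, and the method does not apply as it stands.

\begin{quest}
Can the entropies of SFTs with the finite extension property, taken over all dimensions, be characterized by a complexity class?
\end{quest}

\end{document}
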